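\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bmo}{\mathrm{bmo}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Changes of variable that preserve strong BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maps that act boundedly, by composition, on functions of
bounded mean oscillation over rectangles. The criterion is a reverse H\"older
condition relative to products of Poisson kernels. It applies to all Borel
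maps, and the measure on the domain need not be doubling. From it we obtain the
rectangular counterpart of the theorems of Reimann and Jones: a homeomorphism
of $\R^n$ preserves strong BMO, or the class of strong $A_\infty$ weights, if and
only if it is a permutation of the coordinates followed by a product of
absolutely continuous homeomorphisms of the line with $A_\infty$ Jacobians. No
regularity of the homeomorphism is assumed.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this paper is the effect of a change of variable on mean
oscillation over rectangles. We first fix the spaces involved.

A \emph{rectangle} is a product of compact intervals of positive length. Let
$\Omega\subset\R^m$ be open. A Radon measure $\sigma$ on $\Omega$ is
\emph{admissible} if every hyperplane $\{x_j=c\}$ is $\sigma$-null. For a real
function $g\in L^1_{\rm loc}(\sigma)$ put
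\[
g_R=\frac1{\sigma(R)}\int_R g\,d\sigma,\qquad
\|g\|_{*,\sigma}=\sup_R\frac1{\sigma(R)}\int_R|g-g_R|\,d\sigma ,
\]
where $R$ runs over the rectangles in $\Omega$ with $\sigma(R)>0$. When no
measure is mentioned, Lebesgue measure is understood and we write $\|g\|_*$.
The functions on $\R^n$ with $\|f\|_*<\infty$ form the space $\bmo(\R^n)$, known
as strong BMO or little BMO; see \cite{CS}. It is closely tied to the strong
Muckenhoupt classes $A_p^*$, $1<p<\infty$, defined by
\[
[w]_{A_p^*}=\sup_R\, w_R\,\big((w^{-1/(p-1)})_R\big)^{p-1}<\infty ,
\]
to their union $A^*_\infty$, and to the strong maximal operator
$M_sg(x)=\sup_{R\ni x}|g|_R$. On the line these are the usual objects.

We call a Borel map $\varphi:\Omega\to\R^n$ a \emph{$\bmo$-map} for $\sigma$ if
there is a constant $K$ such that
\begin{equation}\label{eq:def}
\|f\circ\varphi\|_{*,\sigma}\le K\|f\|_*\qquad\text{for all } f\in C_b(\R^n).
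\end{equation}
Here $C_b$ denotes the bounded continuous real functions. Since only continuous
functions are tested, nothing has to be assumed about the action of $\varphi$ on
null sets.

For BMO over cubes, the description of such maps is classical. Reimann
\cite{Reimann} proved that quasiconformal maps of $\R^n$, $n\ge2$, preserve BMO,
and he proved the converse under a priori regularity assumptions. Astala
\cite{Astala} removed these assumptions for a localized form of the hypothesis,
and Uchiyama \cite{Uchiyama} studied the corresponding question for $A_\infty$
weights. On the line, Jones \cite{Jones} showed that an increasing homeomorphism
$h$ preserves BMO exactly when it is locally absolutely continuous and
$h'\in A_\infty$. Gotoh \cite{Gotoh} characterized the measurable maps that
preserve BMO by a density condition on pairs of sets. For rectangles and
$n\ge2$ we know of no earlier description, even among homeomorphisms, and our
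purpose is to give one.

The difficulty lies in the supply of test functions. For cubes one can use the
logarithm of a maximal function, by the theorem of Coifman and Rochberg
\cite{CR}. Soria \cite{Soria} showed that their construction of $A_1$ weights
fails for $M_s$. The iteration of Rubio de Francia \cite{RdF} is still
available, but it controls the resulting weight only in norm, and a norm bound
says nothing on a curve or on the support of a singular measure. Moreover,
Nielsen and \v Siki\'c, who recently proved the Garnett--Jones theorem for
rectangles \cite{NS1}, have shown that an iterate of $M_s$ can be large at
points where all the previous iterates are very small \cite{NS2}. We obtain the
pointwise control that we need from a monotonicity property that all the
iterates inherit (Lemma \ref{lem:test}).

On the side of the domain we use the multidimensional rising sun lemma of
Korenovskyy, Lerner and Stokolos \cite{KLS}. They state it for absolutely
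continuous measures. Luque, P\'erez and Rela observed that it holds for all
admissible ones; see \cite[Lemma 1.1]{LPR} and the comment after it.

\begin{lemma}[Rising sun lemma]\label{lem:sun}
Let $\sigma$ be admissible, let $R$ be a rectangle with $\sigma(R)>0$, and let
$g\in L^1(R,\sigma)$ and $\lambda\ge g_R$. There is an at most countable family
of rectangles $R_j\subset R$, with disjoint interiors and positive measure, such
that $g_{R_j}=\lambda$ for each $j$ and $g\le\lambda$ $\sigma$-almost everywhere
on $R\setminus\bigcup_jR_j$.
\end{lemma}

For $a\in\R$ and $t>0$ let
\[
dP_{a,t}(s)=\frac1\pi\,\frac{t\,ds}{(s-a)^2+t^2},
\]
and let $P_{a,0}$ be the point mass at $a$. A \emph{Poisson measure} on $\R^n$
is a product $P=P_{a_1,t_1}\otimes\dots\otimes P_{a_n,t_n}$ with all $t_i\ge0$.
Our first theorem describes all $\bmo$-maps.

\begin{theorem}\label{thm:criterion}
Let $\sigma$ be an admissible measure on an open set $\Omega\subset\R^m$. A Borel
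map $\varphi:\Omega\to\R^n$ is a $\bmo$-map for $\sigma$ if and only if there are
$C,\alpha>0$ with the following property. For every rectangle $R\subset\Omega$
with $\sigma(R)>0$ there is a Poisson measure $P$ such that
\begin{equation}\label{eq:criterion}
\frac{\sigma(R\cap\varphi^{-1}(E))}{\sigma(R)}\le C\,P(E)^\alpha
\qquad\text{for all Borel sets } E\subset\R^n .
\end{equation}
The pair $(C,\alpha)$ can be chosen in terms of $K$ and $n$ only, and $K$ in
terms of $C$, $\alpha$ and $n$ only.
\end{theorem}

By the inequalities of Chebyshev and H\"older, \eqref{eq:criterion} is a reverse
H\"older condition. It says that the measure on the left has a density with
respect to $P$ that is bounded in $L^q(P)$ for some $q>1$, uniformly in $R$.

When it is applied to very thin rectangles, the criterion forces the variables
to separate. This is our second result.

\begin{theorem}\label{thm:rigidity}
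Let $\Omega=J_1\times\dots\times J_n$ be a product of open intervals, and let
$\varphi:\Omega\to\R^n$ be a continuous map whose fibres are at most countable.
Then $\varphi$ is a $\bmo$-map if and only if
\begin{equation}\label{eq:product}
\varphi(x)=\big(h_1(x_{\pi(1)}),\dots,h_n(x_{\pi(n)})\big),
\end{equation}
where $\pi$ is a permutation and each $h_i:J_{\pi(i)}\to\R$ is a $\bmo$-map.
\end{theorem}

The hypothesis on the fibres cannot be dropped, because Hilbert's space-filling
curve is a $\bmo$-map (Example \ref{ex:hilbert}). In particular, the separation
of variables cannot be detected by following one line at a time. For
homeomorphisms we arrive at the counterpart of the theorems of Reimann and
Jones.

\begin{theorem}\label{thm:homeo}
For a homeomorphism $\varphi$ of $\R^n$ onto itself the following are equivalent.
\begin{enumerate}
\item[(a)] $\varphi$ is a $\bmo$-map.
\item[(b)] Preimages of null sets under $\varphi$ are null, and
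$f\circ\varphi\in\bmo(\R^n)$ for every $f\in\bmo(\R^n)$.
\item[(c)] For every $w\in A^*_\infty$, the measure $E\mapsto\int_{\varphi(E)}w$
has a density that belongs to $A^*_\infty$.
\item[(d)] $\varphi$ has the form \eqref{eq:product}, where each $h_i$ is a
locally absolutely continuous homeomorphism of $\R$ with $|h_i'|\in A_\infty$.
\end{enumerate}
\end{theorem}

Section \ref{sec:JN} contains the exponential estimates and the sufficiency of
\eqref{eq:criterion}. The test functions are built in Section
\ref{sec:necessity}, which completes the proof of Theorem \ref{thm:criterion}.
Theorems \ref{thm:rigidity} and \ref{thm:homeo} are proved in Section
\ref{sec:rigidity}. Section \ref{sec:further} treats polynomial maps and two
examples.

\section{Exponential estimates for general measures}\label{sec:JN}

We start with the John--Nirenberg inequality. Its derivation from the rising
sun lemma goes back to Korenovskii \cite{Kor}, and we include it because we need
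it without doubling.

\begin{lemma}\label{lem:JN}
Let $\sigma$ be admissible and let $\|g\|_{*,\sigma}\le1$. For every rectangle
$R\subset\Omega$ of positive measure and every $\lambda>0$,
\[
\sigma(\{x\in R: g(x)\ge g_R+\lambda\})\le 2^{1-\lambda}\sigma(R).
\]
\end{lemma}

\begin{proof}
For an integer $k\ge0$, let $\Theta(k)$ be the supremum over $R$ of
$\sigma(\{x\in R:g>g_R+k\})/\sigma(R)$. Apply Lemma \ref{lem:sun} to $R$ at the
level $g_R+1$. Then
\[
\sum_j\sigma(R_j)=\sum_j\int_{R_j}(g-g_R)\,d\sigma
\le\int_R(g-g_R)^+d\sigma\le\frac{\sigma(R)}2 .
\]
Up to a null set, $\{x\in R:g>g_R+k+1\}$ is the union of the sets
$\{x\in R_j:g>g_{R_j}+k\}$. Hence $\Theta(k+1)\le\Theta(k)/2$, and so
$\Theta(k)\le2^{-k}$. Now take $k=\lceil\lambda\rceil-1$.
\end{proof}

Two elementary facts about a continuous function $g$ and Lebesgue measure will
be used several times. First, \emph{freezing some of the variables does not
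increase $\|g\|_*$}. This follows by letting the corresponding sides of a
rectangle shrink to points. Second, suppose that $g$ is defined on a product of
$m$ intervals and that its restriction to each line parallel to an axis has norm
at most $A$. Passing from $x$ to $y$ one coordinate at a time gives
$|R|^{-2}\int_R\int_R|g(x)-g(y)|\,dx\,dy\le 2mA$, and therefore
\begin{equation}\label{eq:slices}
\|g\|_*\le 2mA .
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $P$ be a Poisson measure and let $f\in C_b(\R^n)$ with $\|f\|_*\le1$. There
is $c\in\R$ such that $P(\{|f-c|>\lambda\})\le C_n2^{-\lambda/4}$ for all
$\lambda>0$.
\end{lemma}

\begin{proof}
Freeze at $a_i$ the variables with $t_i=0$, and change each of the others
affinely. We may thus assume that all $a_i=0$ and all $t_i=1$. For
$k\in\{0,1,2,\dots\}^n$ let $R_k=\prod_i[-2^{k_i},2^{k_i}]$ and $|k|=\sum_ik_i$.
Since $(1+s^2)^{-1}\le4\sum_{j\ge0}4^{-j}\chi_{[-2^j,2^j]}(s)$, we have
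\[
dP\le 3^n\sum_k2^{-|k|}\,\frac{\chi_{R_k}}{|R_k|}\,dx .
\]
Doubling one side of a rectangle changes the average of $f$ by at most $2$.
Thus $|f_{R_k}-c|\le2|k|$, where $c=f_{R_0}$. By Lemma \ref{lem:JN} applied to
$\pm f$, the average of $2^{|f-f_{R_k}|/4}$ over $R_k$ is at most an absolute
constant $C_0$. Consequently
\[
\int2^{|f-c|/4}\,dP\le C_0\,3^n\sum_k2^{-|k|/2}=C_n ,
\]
and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}: sufficiency]
Let $f\in C_b(\R^n)$ with $\|f\|_*\le1$. Given $R$, take $P$ from
\eqref{eq:criterion} and $c$ from Lemma \ref{lem:poisson}. Then
\[
\frac1{\sigma(R)}\int_R|f\circ\varphi-c|\,d\sigma
\le C\int_0^\infty\big(C_n2^{-\lambda/4}\big)^\alpha\,d\lambda .
\]
The mean oscillation of $f\circ\varphi$ over $R$ is at most twice this number.
\end{proof}

\section{Test functions and the necessity of the criterion}\label{sec:necessity}

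For a cube $Q=Q_1\times\dots\times Q_n$ of side $\delta$, let
\[
F_Q=\{z\in\R^n:\dist(z_i,Q_i)\ge\delta\ \text{ for every } i\}.
\]
The next lemma separates a small subset of $Q$ from \emph{every} point of
$F_Q$. This is what allows it to be used with singular measures.

\begin{lemma}\label{lem:test}
Let $E\subset Q$ be compact and let $\eta>0$ satisfy $|E|<\eta^2|Q|$. There is
$f\in C_b(\R^n)$ with $\|f\|_*\le C_n$ such that
\[
f\ge0\ \text{ on } E,\qquad f\le\log(C_n\eta)\ \text{ on } F_Q .
\]
\end{lemma}

\begin{proof}
We may take $Q=[-1,1]^n$, so that $F_Q=\{z:|z_i|\ge3\text{ for all }i\}$. Choose
a continuous function $0\le u\le1$, compactly supported in $(-2,2)^n$, with
$u=1$ on $E$ and $\|u\|_2\le2^{n/2}\eta$. Let $B\ge1$ be the norm of $M_s$ on
$L^2(\R^n)$, and form the Rubio de Francia series
\[
w=\sum_{k\ge0}(2B)^{-k}M_s^ku .
\]
Then $u\le w\le2$ and $\|w\|_2\le2\|u\|_2$, and $M_sw\le2Bw$ everywhere. The
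operator $M_s$ does not increase the uniform modulus of continuity, so $w$ is
continuous.

We now bound $w$ on $F_Q$. For $\lambda\ge1$ and $1\le i\le n$, let
$T_{i,\lambda}$ be the map of $\R^n$ that fixes $x$ when $|x_i|\le2$, and
otherwise replaces $x_i$ by
\[
\sgn(x_i)\big(2+\lambda(|x_i|-2)\big).
\]
Consider the following property of a bounded continuous function $g\ge0$:
\begin{equation}\label{eq:stretch}
g(x)\le\lambda\,g(T_{i,\lambda}x)\qquad\text{for all } x,\ i \text{ and }
\lambda\ge1 .
\end{equation}
The function $u$ has it, because these maps fix the support of $u$. Suppose that
$g$ has it, and write $T=T_{i,\lambda}$. The Jacobian of $T$ equals $\lambda$
where $|x_i|>2$, and $T$ is the identity elsewhere. Therefore
$g\le(g\circ T)\det DT$ almost everywhere. If $R$ is a rectangle containing $x$,
then $T(R)$ is a rectangle containing $Tx$, and
\[
\int_Rg\le\int_{T(R)}g,\qquad |T(R)|\le\lambda|R| .
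\]
Hence $g_R\le\lambda M_sg(Tx)$, so $M_sg$ satisfies \eqref{eq:stretch}. By
induction and summation, so does $w$.

Let $z\in F_Q$. Let $y$ be any point such that, for every $i$, the coordinate
$y_i$ has the sign of $z_i$ and $|z_i|\le|y_i|\le|z_i|+1$. Then
\[
y=T_{1,\lambda_1}\cdots T_{n,\lambda_n}z,\qquad
\lambda_i=\frac{|y_i|-2}{|z_i|-2}\in[1,2],
\]
and \eqref{eq:stretch} gives $w(z)\le2^nw(y)$. These points $y$ fill a cube of
volume one. It follows that
\begin{equation}\label{eq:small}
w(z)\le2^n\|w\|_2\le 2^{1+3n/2}\eta\qquad(z\in F_Q).
\end{equation}

Put $f=\log(w+\eta)$. This function is bounded and continuous, and it is
nonnegative on $E$. The required bound on $F_Q$ follows from \eqref{eq:small}.
If $x\in R$, Jensen's inequality and $w_R\le2Bw(x)$ give
\[
f_R\le\log(w_R+\eta)\le\log(2B)+f(x).
\]
The mean oscillation of $f$ over $R$ is twice the average of $(f_R-f)^+$, so
$\|f\|_*\le2\log(2B)$.
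\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}: necessity]
Assume \eqref{eq:def} with $K\ge1$. Fix $R$, and let $\mu(E)$ denote the left
side of \eqref{eq:criterion}, so that $\mu$ is a probability measure on $\R^n$.
As in \cite{Gotoh}, we use the John--Nirenberg inequality on pairs of sets. Let
$f\in C_b(\R^n)$ with $\|f\|_*\le A$, where $A>0$. If $f\ge c+N$ on $E$ and
$f\le c$ on $F$, then
\begin{equation}\label{eq:twosets}
\mu(E)\,\mu(F)\le 2^{\,1-N/(2AK)} .
\end{equation}
This is trivial for $N\le0$. For $N>0$, apply Lemma \ref{lem:JN} to
$f\circ\varphi/(AK)$ if $(f\circ\varphi)_R\le c+N/2$, which bounds $\mu(E)$. In
the other case apply it to $-f\circ\varphi/(AK)$, which bounds $\mu(F)$. From now
on only \eqref{eq:twosets} is used, and all constants depend only on $K$ and $n$.

\medskip
\emph{Step 1: the choice of $P$.} Let $\nu$ be the $i$th marginal of $\mu$. For
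$b\in\R$ and $0<r<\rho$, truncate the function $\log|x_i-b|$ below at $\log r$
and above at $\log\rho$. The result belongs to $C_b(\R^n)$, and its norm is at
most an absolute constant. By \eqref{eq:twosets} there is $\beta>0$ such that
\begin{equation}\label{eq:marginal}
\nu([b-r,b+r])\;\nu(\{s:|s-b|\ge\rho\})\le2(r/\rho)^\beta .
\end{equation}
This holds trivially for $r\ge\rho$ as well.

Let $t\ge0$ be the least number for which some interval $[a-t,a+t]$ has
$\nu$-measure at least $1/2$, and fix such an $a$. The minimum exists by
compactness. If $t=0$, take $b=a$ and let $r\to0$ in \eqref{eq:marginal}; this
shows that $\nu$ is the point mass at $a$. If $t>0$, we use \eqref{eq:marginal}
twice. We first take $b=a$ and $r=t$. We then take $\rho=t/2$, in which case the
second factor is at least $1/2$ for every $b$. This gives
\begin{equation}\label{eq:tails}
\nu(\{|s-a|\ge Lt\})\le4L^{-\beta},\qquad \nu([b-r,b+r])\le4(2r/t)^\beta
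\end{equation}
for all $L,r>0$ and $b\in\R$.

Denote these parameters by $a_i,t_i$, and let $P=\bigotimes_iP_{a_i,t_i}$. If
every $t_i$ vanishes, then $\mu=P$ and there is nothing to prove. In general both
measures are carried by the plane on which $x_i=a_i$ whenever $t_i=0$. The
projection of $\mu$ to the remaining variables still satisfies
\eqref{eq:twosets}, because adding dummy variables does not change the norm of a
function. After an affine change in each variable, we may therefore assume that
$a_i=0$ and $t_i=1$ for every $i$.

\medskip
\emph{Step 2: subsets of a small cube.} Fix $0<\delta\le1$ with
$4(3\delta)^\beta\le1/(2n)$, and let $Q$ be any cube of side $\delta$. The
complement of $F_Q$ is the union of $n$ slabs of width $3\delta$. By
\eqref{eq:tails}, $\mu(F_Q)\ge1/2$. For compact $E\subset Q$, apply
\eqref{eq:twosets} to the function of Lemma \ref{lem:test}, with $F=F_Q$ and
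$N=-\log(C_n\eta)$, and let $\eta$ decrease to $(|E|/|Q|)^{1/2}$. We obtain
constants $C_1,\gamma>0$ such that
\begin{equation}\label{eq:local}
\mu(E)\le C_1|E|^\gamma .
\end{equation}
By inner regularity, \eqref{eq:local} holds for all Borel sets $E\subset Q$.

\medskip
\emph{Step 3: arbitrary sets.} Let $E\subset\R^n$ be a Borel set and let $L\ge1$.
The cube $[-L,L]^n$ is covered by at most $(3L/\delta)^n$ cubes of side
$\delta$, and $|E\cap[-L,L]^n|\le(2\pi L^2)^nP(E)$. By \eqref{eq:tails} and
\eqref{eq:local},
\[
\mu(E)\le4nL^{-\beta}+C_2L^{n+2n\gamma}P(E)^\gamma .
\]
If $P(E)=0$, let $L\to\infty$. Otherwise choose
$L=P(E)^{-\gamma/(n+2n\gamma+\beta)}$. This proves \eqref{eq:criterion} with
$\alpha=\beta\gamma/(n+2n\gamma+\beta)$.
\end{proof}

\section{The case of continuous maps}\label{sec:rigidity}

Throughout this section the measure on the domain is Lebesgue measure.

\subsection{Separation of variables}
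Let $\varphi:\Omega\to\R^n$ be continuous, and let $\ell\subset\Omega$ be a
compact segment of positive length parallel to an axis. Write $S(\ell)$ for the
set of indices $i$ such that $\varphi_i$ is not constant on $\ell$. The curve
$\varphi(\ell)$ lies in the plane $V(\ell)$, of dimension $\#S(\ell)$, obtained
by giving the other coordinates their constant values.

\begin{lemma}\label{lem:segment}
Let $\varphi$ be a continuous $\bmo$-map and let $k=\#S(\ell)\ge1$. Then
$\varphi(\ell)$ has positive $k$-dimensional Lebesgue measure in $V(\ell)$.
\end{lemma}

\begin{proof}
By freezing variables in $f\circ\varphi$, we see that the restriction of
$\varphi$ to an open segment containing $\ell$ is a $\bmo$-map. Let $\mu$ be the
image under $\varphi$ of normalized length on $\ell$. Theorem
\ref{thm:criterion}, with $m=1$, gives a Poisson measure $P$ with $\mu\ll P$.

If $t_i=0$, then $\varphi_i=a_i$ almost everywhere on $\ell$, and hence on all of
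$\ell$. If $t_i>0$, then every hyperplane $\{y_i=c\}$ is $\mu$-null, so
$\varphi_i$ is not constant on $\ell$. Thus $S(\ell)=\{i:t_i>0\}$, and $P$ is
equivalent to Lebesgue measure on $V(\ell)$. Since $\mu(\varphi(\ell))=1$, we
have $P(\varphi(\ell))>0$.
\end{proof}

A single curve can have positive area, so we must consider many segments at
once. We use the following consequence of Hurewicz's theorem on maps that lower
dimension \cite[Theorem VI 7]{HW}.
\begin{enumerate}
\item[(H)] If $e<d$, every continuous map from a rectangle in $\R^d$ to $\R^e$
has an uncountable fibre.
\end{enumerate}
Indeed, by that theorem some fibre has topological dimension at least $d-e$,
whereas a nonempty countable metric space has dimension zero.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
We may assume that $n\ge2$. Let $\varphi$ be a $\bmo$-map. Fix a rectangle
$R\subset\Omega$ and an index $j$. The rectangle is a union of segments $\ell_y$
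parallel to the $j$th axis, where $y$ runs over a rectangle
$R'\subset\R^{n-1}$. Each $S(\ell_y)$ is nonempty, because the fibres of
$\varphi$ are countable. For each $i$, the set $\{y:i\in S(\ell_y)\}$ is
relatively open in $R'$.

We claim that every $S(\ell_y)$ has exactly one element. Choose $y_0$ for which
$k=\#S(\ell_{y_0})$ is largest, and suppose that $k\ge2$. By openness and
maximality, there is a rectangle $U\subset R'$ on which $S(\ell_y)$ equals
$S=S(\ell_{y_0})$. The map that sends $y\in U$ to the constant values of
$\varphi_i$ on $\ell_y$, $i\notin S$, is continuous from $U$ to $\R^{n-k}$. Since
$n-k<n-1$, it has an uncountable fibre $Z$ by (H). The set $Z$ is compact and
uncountable, so it carries a Borel probability measure $\rho$ without atoms.

All the curves $\varphi(\ell_y)$ with $y\in Z$ lie in the same $k$-plane $V$.
Consider the compact set
\[
G=\{(y,v)\in Z\times V: v\in\varphi(\ell_y)\}.
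\]
By Lemma \ref{lem:segment}, the section of $G$ at each $y\in Z$ has positive
Lebesgue measure in $V$. The section at each $v\in V$ is countable, since the
segments are disjoint and $\varphi^{-1}(v)$ is countable. It is therefore
$\rho$-null. This contradicts Fubini's theorem, and the claim is proved.

The sets $\{y:S(\ell_y)=\{i\}\}$ now form a relatively open partition of the
connected set $R'$. Hence there is an index $\iota(j)$ with
$S(\ell_y)=\{\iota(j)\}$ for all $y$. In other words, on $R$ only the component
$\varphi_{\iota(j)}$ depends on $x_j$. If $\iota$ were not onto, some component
would be constant on $R$. Then $\varphi$ would map $R$ into a hyperplane with
countable fibres, contrary to (H). So $\iota$ is a permutation, and
\eqref{eq:product} holds on $R$ with $\pi=\iota^{-1}$. The permutation does not
change when $R$ is enlarged, and \eqref{eq:product} follows on all of $\Omega$ by
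exhaustion. Testing \eqref{eq:def} on functions of the $i$th variable alone shows
that $h_i$ is a $\bmo$-map.

Conversely, let $\varphi$ be given by \eqref{eq:product}, where each $h_i$
satisfies \eqref{eq:def} with constant $K$, and let $f\in C_b(\R^n)$. The
restriction of $f\circ\varphi$ to a line parallel to an axis has the form
$F\circ h_i$, where $F$ is a restriction of $f$ to such a line. Its norm is at
most $K\|f\|_*$. By \eqref{eq:slices}, $\|f\circ\varphi\|_*\le2nK\|f\|_*$.
\end{proof}

\begin{remark}
The image of a map of the form \eqref{eq:product} is a product of intervals.
Thus, for $n\ge2$, no homeomorphism of an open cube onto a ball is a $\bmo$-map,
although the two domains are bi-Lipschitz equivalent.
\end{remark}

\subsection{Homeomorphisms and strong weights}
We recall some standard facts. If $w\in A_p^*$, then $\log w\in\bmo(\R^n)$ by
Jensen's inequality, and H\"older's inequality gives
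\begin{equation}\label{eq:Ap}
\Big(\frac{|E|}{|R|}\Big)^p\le[w]_{A_p^*}\,\frac{w(E)}{w(R)}\qquad(E\subset R).
\end{equation}
If $f\in\bmo(\R^n)$, then $e^{\varepsilon f}\in A_2^*$ for small $\varepsilon>0$,
by Lemma \ref{lem:JN}. Finally, a nonzero Radon measure $\omega$ on $\R$ has an
$A_\infty$ density if and only if $\omega(E)\le C(|E|/|I|)^\alpha\omega(I)$ for
some $C,\alpha>0$, all intervals $I$ and all Borel sets $E\subset I$; see
\cite{CF}.

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
(a)$\Rightarrow$(d). By Theorem \ref{thm:rigidity}, $\varphi$ has the form
\eqref{eq:product}, and each $h=h_i$ is a $\bmo$-map and a homeomorphism of $\R$.
What remains is Jones's theorem \cite{Jones}. Since we test only on continuous
functions, we deduce it from Theorem \ref{thm:criterion}.

Let $I$ be a compact interval, and let $P=P_{a,t}$ be the Poisson measure
associated with its concentric triple $3I$. We have $t>0$, as $h$ is not
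constant. The preimage of each of the two half-lines that make up
$\R\setminus h(I)$ contains a third of $3I$. So both half-lines have $P$-measure
at least $c=(3C)^{-1/\alpha}$. On the other hand, each of the tails
$(a+r,\infty)$ and $(-\infty,a-r)$ has $P$-measure at most $t/(\pi r)$. Hence
$|h(I)|\le2t/(\pi c)$. Since $P(E)\le|E|/(\pi t)$, it follows from
\eqref{eq:criterion} that
\[
\frac{|h^{-1}(E)|}{|I|}\le C'\Big(\frac{|E|}{|h(I)|}\Big)^\alpha
\qquad(E\subset h(I)).
\]
Thus the measure $E\mapsto|h^{-1}(E)|$ has a density in some $A_p$. Applying
\eqref{eq:Ap} to this density, we obtain
\[
\frac{|h(E)|}{|h(I)|}\le C''\Big(\frac{|E|}{|I|}\Big)^{1/p}\qquad(E\subset I).
\]
So the measure $E\mapsto|h(E)|$ has an $A_\infty$ density, which is (d).

(d)$\Rightarrow$(c). Let $w\in A_\infty^*$, and choose $p$ so large that $w$ and
the Jacobian $J(x)=\prod_i|h_i'(x_{\pi(i)})|$ both lie in $A_p^*$. The measure in
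(c) has density $v=(w\circ\varphi)J$. Let $E\subset R$. Apply \eqref{eq:Ap} to
$J$ on $R$, and then to $w$ on the rectangle $\varphi(R)$. This gives
\[
\frac{|E|}{|R|}\le C\Big(\frac{|\varphi(E)|}{|\varphi(R)|}\Big)^{1/p}
\le C'\Big(\frac{v(E)}{v(R)}\Big)^{1/p^2}.
\]
For $E=\{x\in R:v(x)<v_R/\lambda\}$, the right side is at most
$C'\lambda^{-1/p^2}$. Hence, for $0<\varepsilon<p^{-2}$, the averages of
$(v_R/v)^\varepsilon$ over $R$ are uniformly bounded. This says that
$v\in A^*_{1+1/\varepsilon}$.

(c)$\Rightarrow$(b). Taking $w=1$, we find $J\in A_\infty^*$ with
$|\varphi(E)|=\int_EJ$ for all Borel sets $E$. Since $J>0$ almost everywhere,
preimages of null sets are null. Given $f\in\bmo(\R^n)$, apply (c) to
$w=e^{\varepsilon f}\in A_2^*$. Then $v=e^{\varepsilon f\circ\varphi}J$ belongs to
$A_\infty^*$, and $\varepsilon f\circ\varphi=\log v-\log J$ belongs to
$\bmo(\R^n)$.

(b)$\Rightarrow$(a). Composition with $\varphi$ is a well-defined linear operator
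on the Banach space $\bmo(\R^n)$ modulo constants. A sequence that converges in
this space has a subsequence that, after subtracting constants, converges almost
everywhere. Composition with $\varphi$ preserves almost everywhere convergence.
Hence the operator has closed graph, and so it is bounded.
\end{proof}

\section{Further consequences and examples}\label{sec:further}

For polynomial maps there is a complete answer in all dimensions $m$ and $n$,
with no assumption on the fibres.

\begin{corollary}\label{cor:poly}
A polynomial map $\varphi:\R^m\to\R^n$ is a $\bmo$-map if and only if no variable
occurs in two different components.
\end{corollary}

\begin{proof}
If $x_j$ occurs in two components, there is a segment $\ell$ parallel to the
$j$th axis with $\#S(\ell)\ge2$. Its image is a rectifiable curve, so it is null
in $V(\ell)$. By Lemma \ref{lem:segment}, $\varphi$ is not a $\bmo$-map.

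For the converse we argue along lines, as at the end of the proof of Theorem
\ref{thm:rigidity}. It is enough to check \eqref{eq:criterion}, with constants
depending only on $D$, for a nonconstant polynomial $q$ of one variable and
degree at most $D$. After affine changes in the domain and in the range, the
interval is $[0,1]$, $q(0)=0$ and $\max_{[0,1]}|q'|=1$. Then
$q([0,1])\subset[-1,1]$. By the Remez inequality, the subset of $[0,1]$ where
$|q'|\le\varepsilon$ has measure at most $4\varepsilon^{1/D}$. On the rest of the
interval we change variables, recalling that $q$ is at most $D$-to-one. We get
\[
|[0,1]\cap q^{-1}(E)|\le4\varepsilon^{1/D}+\frac{D\,|E\cap[-1,1]|}{\varepsilon}
\le4\varepsilon^{1/D}+\frac{2\pi D\,P_{0,1}(E)}{\varepsilon}.
\]
Optimizing in $\varepsilon$ gives \eqref{eq:criterion} with $\alpha=1/(D+1)$.
\end{proof}

\begin{example}\label{ex:hilbert}
Hilbert's curve $H:[0,1]\to[0,1]^2$ is H\"older continuous of order $1/2$ and
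carries length to area; see \cite{Sagan}. Given an interval $I\subset[0,1]$, let
$P$ be a Poisson measure centred at a point of $H(I)$, with $t_1=t_2=|I|^{1/2}$.
Its density is at least $c/|I|$ on $H(I)$, and hence
\[
|I\cap H^{-1}(E)|\le|E\cap H(I)|\le c^{-1}|I|\,P(E).
\]
So $H$ is a $\bmo$-map. It follows that $(x_1,x_2)\mapsto H(x_1)$ is a continuous
$\bmo$-map of the open unit square that is not of the form \eqref{eq:product}.

The exponent $1/2$ is critical. If a $\bmo$-map is locally H\"older continuous of
order greater than $1/2$, the image of a segment has Hausdorff dimension less
than $2$. By Lemma \ref{lem:segment}, every segment parallel to an axis is then
mapped into a line parallel to an axis.
\end{example}

\begin{example}
When $\varphi$ is the identity, Theorem \ref{thm:criterion} describes the
admissible measures on $\R^n$ for which $\|f\|_{*,\sigma}\le K\|f\|_*$ on
$C_b(\R^n)$. They need not be doubling. A log-concave probability density on the
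line with mean $a$ and variance $t^2$ is at most $Ct^{-1}e^{-c|s-a|/t}$, with
absolute constants, and so it is dominated by a fixed multiple of the density of
$P_{a,t}$. Restriction to an interval preserves log-concavity. Thus every product
of log-concave densities on the line, and in particular the standard Gaussian
measure, satisfies \eqref{eq:criterion} with $\alpha=1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Astala}
K.~Astala.
\newblock A remark on quasi-conformal mappings and BMO-functions.
\newblock {\em Michigan Math. J.}, 30:209--212, 1983.

\bibitem{CF}
R.~R. Coifman and C.~Fefferman.
\newblock Weighted norm inequalities for maximal functions and singular
integrals.
\newblock {\em Studia Math.}, 51:241--250, 1974.

\bibitem{CR}
R.~R. Coifman and R.~Rochberg.
\newblock Another characterization of BMO.
\newblock {\em Proc. Amer. Math. Soc.}, 79:249--254, 1980.

\bibitem{CS}
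M.~Cotlar and C.~Sadosky.
\newblock Two distinguished subspaces of product BMO and Nehari--AAK theory for
Hankel operators on the torus.
\newblock {\em Integral Equations Operator Theory}, 26:273--304, 1996.

\bibitem{Gotoh}
Y.~Gotoh.
\newblock On composition operators which preserve BMO.
\newblock {\em Pacific J. Math.}, 201:289--307, 2001.

\bibitem{HW}
W.~Hurewicz and H.~Wallman.
\newblock {\em Dimension Theory}.
\newblock Princeton University Press, 1941.

\bibitem{Jones}
P.~W. Jones.
\newblock Homeomorphisms of the line which preserve BMO.
\newblock {\em Ark. Mat.}, 21:229--231, 1983.

\bibitem{Kor}
A.~A. Korenovskii.
\newblock Riesz rising sun lemma for several variables and the John--Nirenberg
inequality.
\newblock {\em Math. Notes}, 77:48--60, 2005.

\bibitem{KLS}
A.~A. Korenovskyy, A.~K. Lerner, and A.~M. Stokolos.
\newblock On a multidimensional form of F.~Riesz's ``rising sun'' lemma.
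\newblock {\em Proc. Amer. Math. Soc.}, 133:1437--1440, 2005.

\bibitem{LPR}
T.~Luque, C.~P\'erez, and E.~Rela.
\newblock Reverse H\"older property for strong weights and general measures.
\newblock {\em J. Geom. Anal.}, 27:162--182, 2017.

\bibitem{NS1}
M.~Nielsen and H.~\v Siki\'c.
\newblock The Garnett--Jones distance theorem for rectangles.
\newblock Preprint, arXiv:2611.27448, 2026.

\bibitem{NS2}
M.~Nielsen and H.~\v Siki\'c.
\newblock Failure of the $\Delta$ condition and uniform $A_1$ decomposition for
rectangles.
\newblock Preprint, arXiv:2612.04645, 2026.

\bibitem{Reimann}
H.~M. Reimann.
\newblock Functions of bounded mean oscillation and quasiconformal mappings.
\newblock {\em Comment. Math. Helv.}, 49:260--276, 1974.

\bibitem{RdF}
J.~L. Rubio de Francia.
\newblock Factorization theory and $A_p$ weights.
\newblock {\em Amer. J. Math.}, 106:533--547, 1984.

\bibitem{Sagan}
H.~Sagan.
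\newblock {\em Space-Filling Curves}.
\newblock Springer, New York, 1994.

\bibitem{Soria}
F.~Soria.
\newblock A remark on $A_1$-weights for the strong maximal function.
\newblock {\em Proc. Amer. Math. Soc.}, 100:46--48, 1987.

\bibitem{Uchiyama}
A.~Uchiyama.
\newblock Weight functions of the class $(A_\infty)$ and quasi-conformal
mappings.
\newblock {\em Proc. Japan Acad.}, 51:811--814, 1975.

\end{thebibliography}

\end{document}
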